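\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{Homogeneous $C_3$ Monge geometries in dimension 8}
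\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, over $\C$, the rank 3 Monge distributions in dimension 8 whose symmetry algebra is transitive and has dimension at least nine. Nothing is assumed about either component of the harmonic curvature. The non-flat models consist of a family built from homogeneous surfaces in $\PP^5$, one further model with eleven symmetries, and two 1-parameter families and five isolated models with nine. We also find all homogeneous models, including the simply transitive ones, whose curvature quintic has a fivefold root.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The system
\[\dot z_{11}=\dot x_1^2,\qquad \dot z_{12}=\dot x_1\dot x_2,\qquad \dot z_{22}=\dot x_2^2\]
is the $C_3$ counterpart of the Hilbert--Cartan equation \cite{ANN}. It defines a rank 3 distribution on an 8-manifold, with symbol
\[(\spn X\oplus E)\oplus[X,E]\oplus S^2E,\qquad \dim E=2,\]
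where $E\times[X,E]\to S^2E$ is the symmetric product and the remaining brackets vanish. We call any distribution $\cD\subset TM$ with this symbol a \emph{Monge distribution}. It carries a parabolic geometry modelled on $\fsp(6)$, whose harmonic curvature consists of a binary quintic and a scalar $\tau$. We say that $\cD$ is \emph{homogeneous} if its symmetry algebra is transitive, and \emph{multiply transitive} if this algebra also has dimension at least nine.

For $(2,3,5)$-distributions the multiply transitive classification goes back to Cartan \cite{Car}; see \cite{The,Wil}. For Monge distributions two partial classifications are known. Anderson and Nurowski \cite{AN} treat a quintic with a fivefold root, starting from structure equations in which a single function survives. They find one model with 11 symmetries, a 1-parameter family with 10, and two real models with 9. Gutt \cite{Gutt} allows every root type, but assumes $\tau=0$ and at least ten symmetries. Our purpose is to remove these restrictions. We work locally and in the holomorphic category.

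Most models belong to one family, which we call $\mathbf A$. Let $\fs=\spn{y_1,y_2}$, with $[y_1,y_2]=\kappa y_2$, act on $V=\C^6$. Let $e\in V$ be a vector such that $e$, $y_ie$, $y_iy_je$ span $V$, and let $\tau\in\{0,1\}$. Make $\fs\oplus V$ a Lie algebra with abelian ideal $V$ and
\begin{equation}\label{A}
[y_1,y_2]=\kappa y_2+\tau e .
\end{equation}
The model is the left-invariant distribution $\spn{e,y_1,y_2}$. The orbit of $[e]$ is a surface $S\subset\PP(V)$, and $\tau e\otimes y_1^*\wedge y_2^*$ extends to an invariant $V$-valued 2-form $\Omega$ on $S$. For $\tau=0$ the model is the ODE system $[1:\dot x:\dot z]\in S$, and its quintic gives Segre's principal directions on $S$ \cite{PP}. It is flat exactly when $\tau=0$ and $S$ is the Veronese surface.

The other models are defined in Section~\ref{models}. The notation in the last column below is explained in Section~\ref{flat}.

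\begin{theorem}\label{main}
A non-flat multiply transitive Monge distribution either belongs to $\mathbf A$, or is equivalent to exactly one of the following models, none of which belongs to $\mathbf A$.
\begin{center}\upshape
\begin{tabular}{lcccl}
\toprule
Model&Symmetries&Roots of quintic&$\tau$&Isotropy $\fk$\\
\midrule
$\mathbf S_0$&11&quintic zero&$\ne0$&$(0,0;1),\ \fsl(E)$\\
$\mathbf S_\sigma$, $\sigma\ne0$, $\det\sigma\in\C$&9&quintic zero&$\ne0$&$(0,0;1),\ \mathfrak{stab}(\sigma)$\\
$\mathbf C$&9&quintic zero&$\ne0$&$\nu,\ \nu'$\\
$\mathbf K_\alpha$, $\alpha\in\C$&9&$4+1$&$0$&$(5,3;1),\ \nu+\nu'$\\
$\mathbf E_1$&9&$5$&$0$&$(5,3;1),\ \nu$\\
$\mathbf E_2$&9&$5$&$0$&$(1,0;2),\ \nu$\\
$\mathbf E_3$&9&$5$&$0$&$(2,1;1),\ \nu$\\
$\mathbf B_0$&9&$5$&$\ne0$&$(1,1;1),\ \nu$\\
\bottomrule
\end{tabular}
\end{center}
Two non-flat members of $\mathbf A$ are equivalent if and only if their pairs $(S,\Omega)$ are linearly equivalent. The symmetry algebra of such a member is an extension of $\mathfrak{aut}(S,\Omega)\subset\fgl(V)$ by $V$. In particular, all members with $\tau=0$ are multiply transitive.
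\end{theorem}

\begin{theorem}\label{typeN}
A homogeneous Monge distribution whose quintic is a nonzero fifth power belongs to $\mathbf A$, or to the family $\mathbf B$ built from homogeneous surfaces in $\mathrm{Gr}(2,5)$, or is one of $\mathbf E_1,\mathbf E_2,\mathbf E_3,\mathbf G$. The model $\mathbf G$ has such a quintic, has $\tau=0$, and has exactly eight symmetries.
\end{theorem}

\begin{corollary}\label{moduli}
Every binary quintic occurs for a multiply transitive model with $\tau=0$. The models with exactly nine symmetries have at least six moduli. Those whose quintic has a fivefold root have at least two.
\end{corollary}

Thus all models in the range of \cite{Gutt} lie in $\mathbf A$. The two models with nine symmetries in \cite{AN} have nilpotent isotropy and a Heisenberg ideal with quotient $\fgl_2$, so they are real forms of $\mathbf E_2$. Corollary~\ref{moduli} shows that the count in \cite{AN} is specific to the structure equations used there.

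We do not list the simply transitive models of other root types. Real homogeneous distributions are analytic, so the theorems classify them up to complexification, but we do not enumerate real forms. The families $\mathbf A$ and $\mathbf B$ are given by matrices, and we do not subdivide them by root type.

The proof descends to a 7-manifold, where every homogeneous Monge distribution has nontrivial isotropy. We treat symmetry algebras as filtered Lie algebras, as in \cite{Gutt}, and place them inside $\fsp(6)$ by means of the Cartan connection, as in \cite{KT,The}.

\section{Flat model and the main invariants}\label{flat}

\subsection{Descent to dimension seven}
Let $E'$ be a symplectic plane with basis $\xi,\eta$. For $u=(s,t)\in E$ put $x_u=u\otimes\xi=sx_1+tx_2$ and $y_u=u\otimes\eta=sy_1+ty_2$. Let $\mathfrak n=(E\otimes E')\oplus S^2E$, with $[x_u,y_v]=uv$ and all other brackets zero. The following is an instance of \v Cap's correspondence \cite{Cap}.

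\begin{proposition}
Locally, Monge distributions are exactly those obtained as follows. Take a distribution $\bar\cD=E\otimes E'$ with symbol $\mathfrak n$ on a 7-manifold $\bar M$. On $M=\PP(E')$, let $\cD_\ell$ be the preimage of $E\otimes\ell$. The distributions $\cD$ and $\bar\cD$ have the same symmetries.
\end{proposition}
\begin{proof}
Let $\cH\subset\cD$ be the unique complement of $\spn X$ with $[\cH,\cH]\subset\cD$. The line $\spn X$ is the Cauchy characteristic of $[\cD,\cD]$. The quotient $\bar\cD=\cH\oplus[X,\cH]$ has symbol $\mathfrak n$, because the Levi bracket on $\Lambda^2[X,\cH]$ is removed by changing the complement of $\cH$. The abelian planes in $E\otimes E'$ are the planes $E\otimes\ell$. The image of $\cD$ is one of them, and it moves along $X$. Hence $M\to\PP(E')$ is a local isomorphism. Conversely, $\spn{\partial_\theta,\,y_1+\theta x_1,\,y_2+\theta x_2}$ has the Monge symbol.
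\end{proof}

So homogeneous Monge distributions correspond to homogeneous $\bar\cD$ whose isotropy acts nontrivially on $\PP(E')$. Let $\ff$ be the full symmetry algebra of such a $\bar\cD$. Let $\fk\subset\ff^{-1}\subset\ff$ be the isotropy and the preimage of $\bar\cD$. Multiple transitivity means $\dim\fk\ge2$. We also write $x_i,y_i$ for lifts to $\ff^{-1}$, and put
\[P=[x_1,y_1],\quad Q=[x_1,y_2],\quad Q'=[x_2,y_1],\quad R=[x_2,y_2],\quad z_u=[x_u,y_u].\]
The elements $[x_1,x_2]$, $[y_1,y_2]$ and $Q-Q'$ lie in $\ff^{-1}$. We may always interchange $x$ and $y$.

\subsection{The main invariants}
Write $\fg=\fsp(6)=S^2\C^6$ with $\C^6=E\oplus E'\oplus E^*$, and let $\fp$ be the stabiliser of $U=E^*$. Then $\fg_-=\mathfrak n$ and $\fg_0=\fgl(E)\oplus\fsl(E')$. The element $(a,b;c)\in\fg_0$ acts on $x_1,x_2,y_1,y_2,P,Q,R$ with weights
\[a+c,\quad b+c,\quad a-c,\quad b-c,\quad 2a,\quad a+b,\quad 2b.\]
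Let $\nu\in\fsl(E)$ send $x_2,y_2$ to $x_1,y_1$, and let $\nu'\in\fsl(E')$ send $y_u$ to $x_u$.

The distribution $\bar\cD$ determines a regular normal parabolic geometry of type $(\fg,\fp)$ \cite[\S4.3.4]{CS}. It is flat if and only if the two components
\[T\in S^5E^*\otimes E'^*\otimes(\det E)^2,\qquad W\in S^4E'^*\otimes(\det E)^{-1}\]
of its harmonic curvature vanish. Their values on $\ell$ are the quintic and the scalar $\tau$ of $\cD$.

The value $T^x=T(\xi)$ is computed, up to a constant factor, from $[x_u,z_u]$ modulo $\ff^{-1}$ by substituting
\begin{equation}\label{T}
P\mapsto t^2,\qquad Q\mapsto-st,\qquad R\mapsto s^2 .
\end{equation}
Likewise $T^y=T(\eta)$ is computed from $[y_u,z_u]$. Put $l_j=a+j(b-a)$ for $-2\le j\le3$. The coefficients of $s^{3-j}t^{2+j}$ in $T^x$ and $T^y$ have weights $-l_j-c$ and $-l_j+c$.

The components of $W$ have weights $2jc-a-b$, $|j|\le2$. The scalar $\tau$ is the obstruction to integrability of $\cH$. Suppose $\ell$ lies in the open orbit of $\fk$, and lifts $Y_1,Y_2$ of a basis of $E\otimes\ell$ satisfy $[Y_1,Y_2]\in\spn{Y_1,Y_2}+\fk$. Then $\tau=0$ if and only if the $\fk$-component fixes $\ell$.

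Let $W_4$ be the component of weight $4c-a-b$. We shall use the following facts.
\begin{itemize}
\item The kernel of $\nu$ consists of all $W$ and of the $T$ divisible by $t^5$.
\item The kernel of $\nu'$ consists of all $T^y$ and of $W_4$.
\item The kernel of $\nu+\nu'$ is spanned by $(T^x,T^y)=(0,t^5)$, $(t^5,-st^4)$ and $W_4$.
\item No nonzero curvature is killed by $(1,1;0)$, or by a copy of $\fsl_2$ that projects onto $\fsl(E')$.
\end{itemize}

\subsection{The isotropy algebra}
From now on $\bar\cD$ is not flat. The Cartan connection gives a filtered linear injection $\omega:\ff\to\fg$ with $\omega(\ff)+\fp=\fg$ and $\omega^{-1}(\fp)=\fk$. It satisfies $\omega[k,v]=[\omega k,\omega v]$ for $k\in\fk$, and the $\fg_0$-part of $\omega(\fk)$ kills $T$ and $W$ \cite{KT}.

\begin{lemma}\label{iso}
\begin{enumerate}
\item $\fk$ embeds in $\fg_0$ as an algebraic subalgebra, and Jordan decompositions in $\fg_0$ and on $\ff$ agree.
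\item If $n\in\fk$ is nilpotent, then $\omega(n)^2=0$ on $\C^6$. Hence $(\ad n)^3=0$, and $\fk\cap(\ad n)^2\ff$ consists of nilpotent elements.
\item If $n$ acts as $\nu'$, then $\omega(n)$ has rank one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The embedding is the prolongation rigidity of \cite{KT}. Indeed, let $0\ne\zeta\in\fg_1=E^*\otimes E'$ lie in $\operatorname{gr}\ff$, so that $[\zeta,\fg_{-1}]$ kills the curvature. If $\zeta$ has rank two, this space contains $(1,1;0)$. If $\zeta$ has rank one, it contains $\nu$, $\nu'$ and $(0,1;-1)$ in suitable bases. Both cases force flatness.

Every derivation of $\ff$ preserving $\fk$ and $\ff^{-1}$ is a symmetry. So $\fk$ is the Lie algebra of an algebraic group of automorphisms of $\ff$.

(2) Write $n$ for $\omega(n)$. Let $m$ be maximal with $n^m\ne0$, and put $L=\operatorname{im}n^m$ and $L_1=n^mU^\perp$. The space $L$ is isotropic. Suppose $m\ge2$. The $\fg_0$-part of $n$ has square zero, so $L\subset U^\perp$, $L_1\subset U$ and $n^mU=0$.

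The operator $(\ad n)^{2m}$ maps $\fg$ onto $S^2L$, and maps $\fp=U\cdot\C^6+S^2U^\perp$ onto $S^2L_1$. It maps $\omega(\ff)$ into $\omega(\fk)\cap S^2L$, which by (1) injects into $S^2((L+U)/U)$. Therefore
\begin{equation}\label{count}
\dim S^2L-\dim S^2L_1\le\dim(L+U)/U\le1 .
\end{equation}
By adjointness, $L_1=0$ if and only if $L\subset U$. In that case \eqref{count} gives $L=0$. Otherwise $0\ne L_1\ne L$, and the left side is at least 2. So $m=1$. The last assertion holds because the elements of $S^2L$ have square zero.

(3) Here $nU=0$ and $L\subset U^\perp$, so \eqref{count} holds with $m=1$. Since $L_1\neq0$, we get $L_1=L$. Thus $U^\perp+L^\perp=\C^6$, that is, $L\cap U=0$, and $\dim L=1$.
\end{proof}

We write $\nu'\in\fk$ if $\fk$ contains a nonzero nilpotent element of $\fsl(E')$.

\subsection{Three lemmas}
\begin{lemma}\label{ext}
Let $J$ be a 5-dimensional abelian ideal of $\ff$ with $J\cap\ff^{-1}=\spn{x_1,x_2}$. Define $\Delta:\ff\to J$ by $\Delta(\fk+J)=0$ and $\Delta y_u=x_u$. There is a unique linear form $\phi$ on $\ff$ with
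\begin{equation}\label{cocycle}
\Delta[v,w]=[v,\Delta w]-[w,\Delta v]+\phi(w)\Delta v-\phi(v)\Delta w .
\end{equation}
It vanishes on $J$, on $[\fk,\ff]$ and on the nilpotent elements of $\fk$. If $\phi[y_1,y_2]=0$, then $\nu'\in\fk$. This is the case whenever $\fk$ contains an element $(a,b;c)$ with $a+b\ne2c$.
\end{lemma}
\begin{proof}
For $v\in J$ or $v\in\fk$, equation \eqref{cocycle} says that $\phi|_J=0$ and $\phi|_\fk=2c$. For $(v,w)=(y_1,y_2)$ it determines $\phi(y_1)$ and $\phi(y_2)$, because $[y_1,x_2]-[y_2,x_1]\in\spn{x_1,x_2}$. The algebra $\fk$ preserves the line $\spn\Delta$, so $\phi$ is $\fk$-invariant.

If $\phi[y_1,y_2]=0$, then $\phi$ is a character, and $[v,e]=\Delta v+\phi(v)e$ defines a Lie algebra $\ff\oplus\spn e$. It acts on $\bar M$ with isotropy $\fk+\spn e$ and preserves $\bar\cD$, and $e$ acts as $-\nu'$. Finally, $\phi[y_1,y_2]$ is an invariant of weight $2c-a-b$.
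\end{proof}

\begin{lemma}\label{ext2}
Let $n\in\fk$ act as $\nu+\nu'$, and let $T^x=0$. Suppose $\fr=\spn{n,x_1,x_2,y_1,P,Q,R}$ is an ideal containing $[y_1,y_2]$, with lower central series $\fr$, $\spn{x_1,Q,P}$, $\spn P$, $0$. Then $\nu'\in\fk$.
\end{lemma}
\begin{proof}
We have $[n,x_1]=[x_1,x_2]=0$ and $[n,Q]=[x_1,y_1]=P$. So the centraliser $J$ of $[\fr,\fr]$ in $\fr$ is a 5-dimensional ideal. After adding a multiple of $n$ to $x_2$, we have $J=\spn{x_1,Q,P,x_2,R}$. By the Jacobi identity $[x_2,R]$ commutes with $\fr$, so it is a multiple of $P$. It vanishes because $T^x=0$. Thus $J$ is abelian. The form $\phi$ vanishes on $J$, $n$ and $[n,y_2]$, which span $\fr$, so Lemma~\ref{ext} applies.
\end{proof}

\begin{lemma}\label{rigid}
Let $\Psi:S^2E\to\fg_0$ be linear, with $\Psi(z)z=0$ for all $z$ and $\sum_{\rm cyc}\Psi([v,w])v'=0$ for all $v,w,v'\in\fg_{-1}$. Then $\Psi=0$.
\end{lemma}
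\begin{proof}
The first condition shows that the $\fgl(E)$-part of $\Psi(u^2)$ is $v\mapsto\mu\langle u,v\rangle u$ for a constant $\mu$. The second, applied to $(x_u,y_u,x_v)$, gives $\Psi(u^2)x_v=\Psi(uv)x_u$, and similarly with $y$. These equations force first the $\fsl(E')$-part and then $\mu$ to vanish.
\end{proof}

The lemma is applied as follows. Suppose two Lie algebra structures agree on $\Lambda^2\fg_{-1}$, on the action of $\fk$, and on $S^2E\times\fg_{-1}$ modulo $\ff^{-1}$. By the Jacobi identity, the difference of the $\fg_{-1}$-components of their brackets $S^2E\times\fg_{-1}\to\ff$ is such a $\Psi$. So these components agree too.

\section{The models}\label{models}

We give each model by a transitive algebra on $\bar M$. In $\mathbf K_\alpha$, $\mathbf G$ and $\mathbf N$ this algebra has basis $x_i,y_i,P,Q=Q',R$, and $\bar\cD=\spn{x_i,y_i}$. The nonzero brackets are the defining ones and the following:
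\begin{align*}
\mathbf K_\alpha:&\quad [x_2,R]=P,\quad [y_2,R]=Q,\quad [y_1,y_2]=\alpha x_1;\\
\mathbf G:&\quad [x_2,R]=P,\quad [y_2,R]=-x_1,\quad [y_1,y_2]=x_2;\\
\mathbf N:&\quad [x_2,R]=P.
\end{align*}
The algebra $\mathbf K_\alpha$ admits the derivations $(5,3;1)$ and $\nu+\nu'$, and $\mathbf G$ admits $(9,5;3)$. The auxiliary model $\mathbf N$ admits $\nu$ and the torus $\ft_2=\{2a=3b+c\}$. It belongs to $\mathbf A$, and is the model with eleven symmetries of \cite{AN}.

\emph{The models $\mathbf S_\sigma$.} Let $\sigma$ be a symmetric form on $E$, and put $B(u,v)=\langle u,v\rangle+\sigma(u,v)$. The algebra is spanned by the $x_i$, the $y_i$ and four independent elements $[x_i,y_j]$, with $[x_1,x_2]=[y_1,y_2]=0$ and
\begin{equation}\label{S}
\begin{aligned}
{}[[x_u,y_v],x_w]&=B(u,v)x_w+B(w,v)x_u,\\
[[x_u,y_v],y_w]&=-B(u,v)y_w-B(u,w)y_v .
\end{aligned}
\end{equation}
For nondegenerate $B$ this is $\fsl_3$, so the Jacobi identity holds for all $B$. The isotropy is $\spn{Q-Q'}$, and $\bar\cD=\spn{x_i,y_i}$.

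\emph{The family $\mathbf B$.} Take a 2-dimensional Lie algebra $\fs=\spn{y_1,y_2}$, a 5-dimensional $\fs$-module $J$, and a plane $\Pi=\spn{x_1,x_2}\subset J$ with $\Pi+\fs\Pi=J$ and $y_1x_2-y_2x_1\in\Pi$. The distribution is $\fs\oplus\Pi\subset\fs\ltimes J$. Scaling of $J$ is a symmetry of type $(1,1;1)$.

For $\mathbf B_0$, let $\fsl_2=\spn{n,H,F}$ act on $J=S^2\C^2\oplus\C^2$. Choose weight bases $a_+,a_0,a_-$ and $u_+,u_-$ with $Fa_+=2a_0$, $Fa_0=a_-$ and $Fu_+=u_-$. Take $\fs=\spn{H,F}$ and
\begin{equation}\label{B0}
x_1=a_++u_+,\qquad x_2=a_0+u_-+\rho a_+,\qquad \rho=1 .
\end{equation}

\emph{The model $\mathbf C$.} The algebra is $\spn{e,H,F}\oplus\spn{u_+,u_-}\oplus\fc$, where $\fsl_2=\spn{e,H,F}$ acts on $u_\pm$ in the standard way. The subalgebra $\fc=\spn{\kappa,w_1,w_2,\zeta}$ commutes with the first two summands, $\zeta$ is central, and
\[[u_+,u_-]=\zeta,\quad[w_2,\kappa]=w_1,\quad[\kappa,w_1]=\kappa-\zeta,\quad[w_1,w_2]=w_2+\kappa .\]
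Here $\fk=\spn{e,u_++\kappa}$ and $\ff^{-1}=\fk+\spn{u_+,H,u_-+w_1,F+w_2}$.

\emph{The models $\mathbf E_i$.} Let $I=\C^4\oplus\spn P$ be the Heisenberg algebra with $\C^4=\spn{n,x_1,y_1,q}$ and $[n,q]=[x_1,y_1]=P$. Write $[v,w]=(v,w)P$, and let $vw\in S^2\C^4=\fsp(4)$ act by $z\mapsto(v,z)w+(w,z)v$. Let $h$ act on $n,x_1,y_1,q,P$ with weights $a-b,a+1,a-1,a+b,2a$. Put $x_2=qx_1$ and $R=[x_2,y_2]$, with the following data.
\begin{center}
\begin{tabular}{llll}
\toprule
&$(a,b)$&$y_2$&$R$\\
\midrule
$\mathbf E_1$&$(5,3)$&$qy_1+x_1^2$&$q^2$\\
$\mathbf E_2$&$(\frac12,0)$&$(q+n)y_1$&$q^2+qn-x_1y_1$\\
$\mathbf E_3$&$(2,1)$&$qy_1+nx_1$&$q^2-x_1^2$\\
\bottomrule
\end{tabular}
\end{center}
Then $\fs=\spn{h,x_2,y_2,R}$ is a subalgebra of $\mathfrak{csp}(4)$, and $x_2^*\wedge R^*\otimes P$ is a cocycle on it. The model is $\fs\ltimes I$ with $P$ added to $[x_2,R]$. It has $\fk=\spn{h,n}$ and $\bar\cD=\spn{x_i,y_i}$.

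\section{Structures with $\nu'\in\fk$}

Let $e\in\fk$ act as $\nu'$. No nonzero semisimple element of $\fsl(E')$ kills a nonzero curvature in $\ker\nu'$. So $\fk\cap\fsl(E')=\spn e$, and this is an ideal of $\fk$. By Lemma~\ref{iso}, $\omega(e)=\xi^2$ for a suitable lift of $\xi$, and $[\omega e,\fg]=\xi\cdot\C^6$. Putting $x_u=[e,y_u]$, we obtain
\[[e,\ff]\subset\spn{e,x_1,x_2},\qquad(\ad e)^2\ff\subset\spn e .\]

\subsection{Case $(\ad e)^2=0$. Surfaces in $\PP^5$}\label{sandwich}
\begin{proposition}\label{propA}
If $(\ad e)^2=0$, then the structure belongs to $\mathbf A$.
\end{proposition}
\begin{proof}
We first show that $e$ generates a 6-dimensional abelian ideal. Applying $(\ad e)^2$ to $[y_1,y_2]$ gives $[x_1,x_2]=0$. Hence the normaliser of $\spn e$ is $\fc=\fk+\spn{x_1,x_2,P,Q,R}$, of codimension two. Put $I_0=\spn e$ and $I_{j+1}=I_j+[\ff,I_j]$. Each $I_j$ is $\fc$-invariant, and $I_j/I_{j-1}$ is spanned by the elements $(\ad y_u)^je$.

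Write $[z_u,y_u]\equiv y_v$ modulo $\fc$. Applying $\ad e$ gives $[z_u,x_u]\equiv x_v$ modulo $e$. Then $0=[z_u,[x_u,y_u]]\equiv2uv$ modulo $\ff^{-1}$, so $v=0$. Thus $I_3\subset\fc$.

We now use a standard property of sandwich elements \cite{Kos}. Expanding $\ad[e,[e,v]]=0$ gives $\ad e\,\ad v\,\ad e=0$. So $e$ is orthogonal to $\ff$ for the Killing form, and being nilpotent it lies in the nilradical. Hence $I_3$ consists of nilpotent elements normalising $\spn e$, and $[e,I_3]=0$. It follows that $[I_1,I_2]=0$.

Write $e_i=[y_i,e]$, $e_{ij}=[y_i,e_j]$, and so on. Applying $\ad y_l$ and $\ad y_k$ to the last two relations gives
\[[e_{lk},e_{ij}]=-[e_k,e_{lij}]=[e,e_{klij}].\]
The right side is totally symmetric, and the left side is skew in the two pairs. So all three vanish. Thus $I_2$ is abelian, and $I_3\cap\fk$ consists of nilpotent elements killing $x_1$ and $x_2$, that is, of multiples of $e$. Therefore $V=I_2=I_3$ is the required ideal.

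The image $\fa$ of $\ff$ in $\fgl(V)$ is transitive on a surface $S\ni[e]$. After passing to the traceless part if $\fa$ contains the scalars, it acts effectively. Choose a Cartan subalgebra of a Levi factor whose sum with the radical does not vanish at $[e]$. Two opposite Borel subalgebras contain this sum and span $\fa$, so one of them is transitive at $[e]$. By Lie's theorem it has a 1-dimensional ideal, which cannot vanish at $[e]$. Together with one more element, this ideal spans a transitive 2-dimensional subalgebra $\fs$.

Lift a basis of $\fs$ to elements $y_1,y_2\in\ff^{-1}$. Then $[y_1,y_2]-\kappa y_2\in V$. Adding elements of $I_1$ to $y_1$ and $y_2$ reduces this difference to a multiple of $e$, and rescaling gives \eqref{A}. Here the centraliser of $V$ is $V$ itself: it lies in $\fc=\fk+V$, and an element of $\fk$ that kills $e,x_1,x_2$ is a multiple of $e$.
\end{proof}

Conversely, take a non-flat member of $\mathbf A$. Its full symmetry algebra is $\fs+V+\fk$, so $(\ad e)^2=0$ and the ideal $V$ is canonical. Locally $M$ is a principal $V$-bundle over $S$, the plane field $\cH$ is a connection with curvature $\Omega$, and $\cD$ is the sum of $\cH$ and the tautological line. An abelian connection is locally determined by its curvature. Hence $\cD$ and $(S,\Omega)$ determine each other, and $\ff/V=\mathfrak{aut}(S,\Omega)$. If $\tau=0$, this algebra contains $\fs$ and the scalars. In that case $S$ is also the set of directions of $X$ at a point of the leaf space of $\cH$, which gives the flatness criterion. This proves the assertions about $\mathbf A$ in Theorem~\ref{main}.

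\begin{proof}[Proof of Corollary~\ref{moduli}]
Take $\kappa=\tau=0$. The data $(V,e)$ are the ideals of $\C[y_1,y_2]$ complementary to the polynomials of degree at most two. They form an affine open subset of the Hilbert scheme of six points, which is smooth of dimension 12 \cite{Fog}. Dilations contract this subset to $(y_1,y_2)^3$, where the tangent space is $\operatorname{Hom}(S^3E,S^2E)$. So it is an affine space, whose coordinates are the twelve coefficients expressing cubics through quadrics. By \eqref{T}, $T^y$ is a surjective linear function of them.

If $T^y$ has at least three distinct roots, its annihilator is $\spn{(1,1;1),\nu'}$. Then $\dim\ff=9$, and equivalent ideals differ by an affine change of $(y_1,y_2)$. This leaves $12-6$ moduli.

Fifth powers form an 8-dimensional locus. When $T^y=t^5$, the coefficient $\Gamma$ of $Q$ in $[y_1,P]$ is a free parameter, and is a relative invariant of weight $b-2a+c$. If $\dim\fk>2$, then $\fk$ contains either the torus $\{2a=3b-c\}$ or an element $n$ acting as $\nu$. In the first case $\Gamma=0$ by weights.

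In the second case take $y_1=[n,y_2]$, so that $[n,y_1]\in\spn{n,e}$ by Lemma~\ref{iso}. Then $n$ commutes with $x_1=[e,y_1]$, with $P$ and with $[y_1,P]$. Since $[n,Q]\equiv P$, again $\Gamma=0$. The structures with $\Gamma\ne0$ therefore have nine symmetries and at least $8-6$ moduli.
\end{proof}

\subsection{Case $(\ad e)^2\ne0$. The model $\mathbf C$}
\begin{proposition}\label{propC}
If $(\ad e)^2\neq0$, then $T=0$. If also $\dim\fk\ge2$, the structure is $\mathbf C$ and $\dim\ff=9$.
\end{proposition}
\begin{proof}
Let $\ft$ be a maximal torus of $\fk$, and choose a weight vector $y_2$ such that $H=x_2$ satisfies $[H,e]=2e$. Morozov's lemma \cite[Ch.~III]{Jac} extends $e,H$ to an $\fsl_2$-triple $(e,H,F)$, with $F$ a weight vector. The operators $\ad e$ and $(\ad e)^2$ have ranks 3 and 1. So
\[\ff=\fsl_2\oplus\spn{u_+,u_-}\oplus\fc,\qquad\ff^{-1}=\fk+\spn{u_+,H,u_-+w_1,F+w_2},\]
where $\fc$ is the centraliser of $\fsl_2$ and $w_i\in\fc$. The algebra $\fc$ acts on $u_\pm$ by a character $\chi$, and $\zeta=[u_+,u_-]$ represents $P$.

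As an $\ff$-module, the ideal $\fsl_2+\spn{u_\pm,\zeta}$ is $S^2\C^3$, with $e=v^2$ and $E=\C^3/v$. For $y=y_u$ we have $u=yv$ and
\[(\ad y)^3e=2v\cdot y^3v+6\,yv\cdot y^2v .\]
Modulo $v\cdot\C^3$ this lies in $uE$. Hence $T=0$, and $W=W_4\ne0$.

The algebra $\fk$ preserves the line of $x_1=u_+$. On $\ft$ we have $b+c=0$ and $a+b=4c$, so $\ft\subset\spn{(5,-1;1)}$. Suppose $\ft\ne0$. Then $w_1,w_2$ have weights $4,-2$, and all weights of $\fc$ lie in $\{10,6,4,0,-2\}$. So $u_-+w_1$ and $F+w_2$ commute, and $\tau=0$, a contradiction.

If $\dim\fk\ge2$, it follows that $\fk=\spn{e,n}$, where $n=u_++\kappa$ with $\kappa\in\fc$ and $\chi(\kappa)=0$. Since $\ff^{-1}$ is $n$-invariant, we may take $w_1=[w_2,\kappa]$, and then $[\kappa,w_1]=\mu\kappa-\zeta$ for some $\mu$. Adding a multiple of $\kappa$ to $w_2$ removes $\zeta$ from $[w_1,w_2]$. The Jacobi identity now gives
\[[w_1,w_2]=\alpha w_1+\mu w_2+\delta\kappa,\qquad\alpha=-2\chi(w_2),\qquad\alpha\mu=0 .\]
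Put $Y_1=u_-+w_1-\frac\mu2H$ and $Y_2=F+w_2+\frac\alpha2H-\delta e$. They span a plane $E\otimes\ell$ whose stabiliser in $\fk$ is $\spn{n+\frac\mu2e}$, and
\[[Y_1,Y_2]=\alpha Y_1+\mu Y_2+\delta(n+\tfrac\mu2e)+\tfrac32\mu\delta\,e .\]
So $\tau\ne0$ exactly when $\mu\delta\ne0$. Rescaling $u_\pm$ and applying $\exp(\C H)$ makes $\mu=\delta=1$. This is $\mathbf C$. The same argument applies to the full symmetry algebra of $\mathbf C$, so that algebra has dimension nine.
\end{proof}

\section{Multiply transitive structures with $\nu'\notin\fk$}

In this section $\nu'\notin\fk$ and $\dim\fk\ge2$.

\subsection{Semisimple isotropy in $\fsl(E)$ or $\fsl(E')$}
\begin{proposition}
If $\fk$ contains $(1,-1;0)$ or $(0,0;1)$, then the structure is $\mathbf S_\sigma$.
\end{proposition}
\begin{proof}
Either element acts on $T$ with odd weights, so $T=0$ and $W\ne0$. Its odd weight spaces give canonical lifts $x_i,y_i$, and the elements $[x_1,x_2]$, $Q-Q'$, $[y_1,y_2]$ lie in $\fk$. Since $\tau\ne0$, one of these three has a nonzero $\fsl(E')$-part.

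Suppose $(1,-1;0)\in\fk$. Its centraliser in $\fk$ kills $W$, acts nontrivially on $E'$, and does not contain $\nu'$. So it is a torus $\ft=\{a+b=2jc\}$, where we may take $j\in\{0,1,2\}$. The three elements lie in $\ft$, and have weights $2(j+1)c$, $2jc$, $2(j-1)c$. For $j=2$ they all vanish. For $j=1$ only $[y_1,y_2]$ can be nonzero. It commutes with $\fk\cap\fsl(E)$, so its trace on $\ff$ is $5(a+b)=10c$. A commutator is traceless, so $c=0$ for this element. Both cases contradict $\tau\neq0$. Hence $j=0$ and $(0,0;1)\in\fk$.

Now $\fk\subset\fsl(E)\oplus\spn{(0,0;1)}$, and $[x_1,x_2]=[y_1,y_2]=0$. Rescale so that $Q-Q'$ has $\fsl(E')$-part $(0,0;3)$. By Lemma~\ref{rigid}, this element determines the subalgebra generated by the $x_i$ and $y_i$. In \eqref{S} it has the same $\fsl(E')$-part, and its $\fsl(E)$-part is $\sigma\in S^2E^*\cong\fsl(E)$, which is arbitrary. So the structure is $\mathbf S_\sigma$.

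The lifts are canonical, so equivalences preserve the $\mathrm{SL}(E)$-orbit of $\sigma$, and $\fk=\spn{(0,0;1)}\oplus\mathfrak{stab}(\sigma)$. The nonzero orbits are classified by $\det\sigma$.
\end{proof}

From now on $\fk$ contains neither of these elements, nor a conjugate of one. Then $\fk$ is solvable, and is the sum of a torus $\ft$ and at most one nilpotent line $\spn n$. The element $n$ acts as $\nu$ or as $\nu+\nu'$.

The line $\spn n$ must be present. Otherwise $\dim\ft=2$. Then $W=0$, since $(1,-1;0)\notin\ft$, and we may assume $\ft=\{l_j=c\}$. This torus contains $(1,1;1)$, whose eigenspace of weight 2 is an ideal $J$ as in Lemma~\ref{ext}. It also contains an element with $a+b\ne2c$. So $\nu'\in\fk$, a contradiction.

Thus $\fk=\ft\oplus\spn n$, and $\ft$ contains an element $h=(a,b;1)$. We write $N=\ad n$.

\subsection{Case $\nu+\nu'$. The models $\mathbf K_\alpha$}\label{secK}
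Here $a-b=2c$ on $\ft$. The kernel of $\nu+\nu'$ leaves three possibilities for $h$. The weights of $h/2$ are as follows.
\[
\begin{array}{c|ccccccc}
h&n&y_2&x_2,y_1&x_1&R&Q&P\\\hline
(7,5;1)&1&2&3&4&5&6&7\\
(3,1;1)&1&0&1&2&1&2&3\\
(5,3;1)&1&1&2&3&3&4&5
\end{array}
\]
In the first two rows $T^x=0$, and the weights show that Lemma~\ref{ext2} applies. This contradicts $\nu'\notin\fk$.

In the third row $Q=Q'$. By weights and the Jacobi identity for $(y_1,y_2,x_2)$, the remaining brackets among $x_i,y_i,P,Q,R$ are
\begin{equation}\label{53}
[y_1,y_2]=\alpha x_1,\quad[y_2,R]=\gamma Q,\quad[y_1,R]=[y_2,Q]=\delta P,\quad[x_2,R]=\epsilon P .
\end{equation}
So $T^x=\epsilon t^5$ and $T^y=(3\delta-\gamma)st^4$, and invariance under $n$ gives $\epsilon=\gamma-3\delta\ne0$. Adding a multiple of $n$ to $y_2$ translates $\delta$, so there is a unique lift with $\delta=0$. Rescaling gives $\mathbf K_\alpha$.

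The annihilator of this $T$ is $\spn{h,n}$, so $\mathbf K_\alpha$ has exactly nine symmetries. The remaining freedom is diagonal and preserves $\alpha\epsilon/\gamma^2$. Hence $\alpha$ is an invariant.

\subsection{Case $\nu$ with $N^2\ff^{-1}\ne0$. The model $\mathbf B_0$}
When $n$ acts as $\nu$, choose weight vectors $x_2,y_2$, and put $x_1=Nx_2$, $y_1=Ny_2$. By Lemma~\ref{iso}, $Nx_1$ and $Ny_1$ are multiples of $n$. Suppose here that $Ny_1\ne0$.

Then $a=c$ on $\ft$. No curvature in $\ker\nu$ has weight proportional to $a-c$, so $\ft=\spn h$ with $h=(1,b;1)$, and $Nx_1=0$. After scaling, Morozov's lemma gives an $\fsl_2$-triple $(n,H,F)$ of weight vectors with $H=y_1$. The operators $N$ and $N^2$ have ranks 5 and 2, so
\[\ff=\fsl_2\oplus\fa\oplus\fu\oplus\spn{h'},\qquad h'=h-\tfrac{1-b}2H .\]
Here $\fa=\spn{a_+,a_0,a_-}$ is an adjoint module, $\fu=\spn{u_+,u_-}$ is a standard module, and $h'$ centralises $\fsl_2$. The vectors $a_+$ and $u_+$ have $h$-weight 2. So $h'$ acts on $\fa$ by $1+b$ and on $\fu$ by $(3+b)/2$. Since $P=[x_1,H]$ is independent of $x_1$, we may take $x_1\equiv a_++u_+$ modulo $n$.

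\emph{Suppose $b\ne-1$.} The $h'$-weights give $[\fa,\fa]=[\fa,\fu]=0$. The bracket $[\fu,\fu]\subset\spn{h'}$ commutes with $\fa$, so it vanishes too. Thus $J=\fa\oplus\fu$ is an abelian ideal. It contains $x_1$, and contains $x_2$ after adding a multiple of $n$. Lemma~\ref{ext} now forces $b=1$.

Then $\ff=\fgl_2\ltimes J$ and $\ff^{-1}=\fgl_2+\spn{x_1,x_2}$, with $x_i$ as in \eqref{B0} for some $\rho$. The adapted basis is $y_1=H$, $y_2=F+4\rho H$, and
\[[y_1,y_2]=8\rho y_1-2y_2,\qquad[y_1,x_2]-[y_2,x_1]=-4\rho x_1-2x_2 .\]
Equation \eqref{cocycle} gives $\phi(y_1)=0$ and $\phi(y_2)=12\rho$. So $\rho\ne0$ by Lemma~\ref{ext}. Applying $\exp(\C H)$ and rescaling $\fa$ and $\fu$ makes $\rho=1$. This is $\mathbf B_0$.

In $\mathbf B_0$, formula \eqref{T} gives $T^y=12t^5$. For $Y_1=y_1+x_1$ and $Y_2=y_2+x_2-6h$ we have $[Y_1,Y_2]=8Y_1-2Y_2-12h$. So $W\ne0$, and it has weight $2c-a-b$. The annihilator of $(T,W)$ is $\spn{h,n}$, so there are exactly nine symmetries.

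\emph{Suppose $b=-1$.} Now $\fu$ is an abelian ideal, and $\fsl_2\oplus\fa$ is a subalgebra. We may take for $\fa$ the kernel of its action on $\fu$. Then
\[\ff^{-1}=\fsl_2+\spn{h',\,a_++u_+,\,a_0+u_-}.\]
If $\fa$ is abelian, scaling $\fa\oplus\fu$ is a further symmetry. Otherwise $\fa\cong\fsl_2$, and the triple $(\ff,\ff^{-1},\fk)$ is unique up to isomorphism.

This triple occurs inside the symmetry algebra $\fsl_3\oplus\fsl_2$ of $\mathbf S_0$. Indeed, let $\mathfrak q\subset\fsl_3$ be a maximal parabolic in general position. Then $\mathfrak q\oplus\fsl_2$ is transitive, with isotropy $\spn{(1,-1;1),\nu}$. It has no 5-dimensional nilpotent ideal, so $N^2\ff^{-1}\neq0$ for it by Lemma~\ref{heis} below, whose proof does not use maximality. In neither case is $\ff$ the full symmetry algebra.

\subsection{Case $\nu$ with $N^2\ff^{-1}=0$. The models $\mathbf E_i$}
\begin{lemma}\label{heis}
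If $Nx_1=Ny_1=0$, then $I=\spn{n,x_1,y_1,Q,P}$ is a Heisenberg ideal with centraliser $\spn P$.
\end{lemma}
\begin{proof}
The elements $[x_1,x_2]$, $[y_1,y_2]$ and $Q-Q'$ are traceless and lie in $\ff^{-1}\cap\ker N=\ft_0+\spn{n,x_1,y_1}$, where $\ft_0=\ft\cap\{a=b\}$. On $\ft_0$ the trace is $10a$, which is injective because $(0,0;1)\notin\fk$. So the three elements lie in $\spn{n,x_1,y_1}$.

We have $NR=Q+Q'$, $NQ=NQ'=P$, $N^2\ff=\spn P$ and $N\ff\subset I$. From $N^3[x_2,R]=0$ we get $[x_1,P]=0$. Modulo $P$, the element $N^2[x_2,R]$ and the Jacobi identity for $(x_1,x_2,y_1)$ give
\[2[x_1,Q]+[x_2,P]\equiv0,\qquad[x_1,Q]-[x_2,P]\equiv0 .\]
Modulo $I$, the element $N[x_2,R]$ and the Jacobi identity for $(x_1,x_2,y_2)$ give
\[[x_1,R]+2[x_2,Q]\equiv0,\qquad[x_1,R]-[x_2,Q]\equiv0 .\]
The same holds with $x$ and $y$ interchanged. Since $\fk,x_2,y_2$ generate $\ff$, both $\spn P$ and $I$ are ideals. Also $[P,Q]=[x_1,[P,y_2]]=0$, so $I$ is Heisenberg. Its centraliser lies in $\ker N=\ft_0+\spn{n,x_1,y_1,P}$, and $\ft_0$ acts faithfully on $P$.
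\end{proof}

Complete $n,x_1,y_1$ by a weight vector $q$ to a basis as in Section~\ref{models}. Since $\operatorname{Der}I=\mathfrak{csp}(4)\ltimes\C^4$, the lemma gives $\ff/\spn P=\fs\ltimes\C^4$ with $\fs\subset\mathfrak{csp}(4)$. Because $Nx_2,Ny_2\in\C^4$, we may assume that $x_2$ and $y_2$ preserve $\C^4$. Hence $\fs=\ft+\spn{x_2,y_2,R}$, and $\ff$ is $\fs\ltimes I$ twisted by a cocycle $\Theta:\Lambda^2\fs\to\spn P$ with $\Theta(\ft,\cdot)=\Theta(x_2,y_2)=0$.

If $\Theta=0$, then $\ff$ is a filtered subalgebra of the parabolic $\mathfrak{csp}(4)\ltimes I\subset\fg$, and the structure is flat. So we may assume $\Theta(x_2,R)=P$. Then $\ft\subset\ft_2$ and $\Theta(y_2,R)=0$.

Take $h=(a,b;1)$ generic in $\ft$. Its $\fsp(4)$-part acts on $n,y_1,x_1,q$ with weights $-b,-1,1,b$. The elements $x_2-qx_1$ and $y_2-qy_1$ commute with $n$, and have weights $b+1$ and $b-1$. The centraliser of $n$ in $\mathfrak{csp}(4)$ has weights $-2b$, $-b\pm1$, $\pm2$, $0$. So both elements vanish unless $b\in\{0,\pm\frac13,\pm1,\pm3\}$.

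If both vanish, then $J=\spn{y_1,y_2,P,q,R}$ is an abelian ideal. The same holds for $b=-1$ and $b=-3$, by weights. Apply Lemma~\ref{ext} with $x$ and $y$ interchanged. The form $\phi$ vanishes on $\spn{n,x_1,y_1}\ni[x_1,x_2]$, so $\nu'\in\fk$. These cases are therefore excluded. The remaining ones are as follows.
\begin{itemize}
\item $b=\frac13$. Here $x_2=qx_1$ and $y_2=qy_1+\alpha n^2$. Then $[x_2,R]$ is a multiple $2\alpha x_1^2$ of weight 2, which is not a weight of $\fs$. So $\alpha=0$. The case $b=-\frac13$ is symmetric.
\item $b=3$. Here $x_2=qx_1$ and $y_2=qy_1+\alpha x_1^2$ with $\alpha\ne0$. This is $\mathbf E_1$.
\item $b=0$. After shifting $q$ by a multiple of $n$, we have $x_2=qx_1$ and $y_2=(q+\alpha n)y_1$ with $\alpha\ne0$. This is $\mathbf E_2$.
\item $b=1$. After a symplectic change of basis, $x_2=qx_1$ and $y_2=qy_1+\beta nx_1+d$, where $d=(a',b';c')$ is diagonal. The plane $\spn{x_2,R}=\spn{qx_1,q^2-\beta x_1^2}$ is $y_2$-invariant, which means $\beta(b'-c')=0$. The cocycle condition says that the trace of $y_2$ on this plane is $2a'$, so $d\in\ft_2$. If $\beta=0$, then $\ff$ is a proper subalgebra of the symmetry algebra of $\mathbf N$. If $\beta\ne0$, then $d\in\spn h$, and we obtain $\mathbf E_3$.
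\end{itemize}
In each case a diagonal rescaling makes the nonzero constants equal to one.

It remains to check that $\mathbf E_i$ has no further symmetries. Its curvature is $T^x=t^5$, with $W=0$ by weights. So its full algebra $\tilde\ff$ has dimension at most 11. If the isotropy of $\tilde\ff$ does not contain $\nu'$, the above analysis gives $\tilde\ff=\ff$.

Otherwise Propositions~\ref{propA} and~\ref{propC} give an abelian ideal $V\subset\tilde\ff$ of dimension six with $x_1\notin V$. Then $V\cap\ff$ is an abelian ideal of $\ff$ of dimension at least four. Let $L\subset\C^4$ be the image of $V\cap I$. It is isotropic and $\fs$-invariant, and the image of $V\cap\ff$ in $\fs$ is an ideal contained in $S^2L$. Counting dimensions, $L$ is Lagrangian and this ideal is nonzero.

For $\mathbf E_2$ this is impossible, since $\fs\cong\fgl_2$ has no nonzero ideal of nilpotent elements. For $\mathbf E_1$ and $\mathbf E_3$ the only invariant Lagrangian plane is $\spn{x_1,q}$, which forces $x_1\in V$. So $\tilde\ff=\ff$.

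The models in the table have the stated full isotropy algebras, and so are pairwise inequivalent. Only $\mathbf C$ has $\nu'\in\fk$, and there $(\ad e)^2\ne0$. So none of them belongs to $\mathbf A$. This completes the proof of Theorem~\ref{main}.

\section{Simply transitive structures with a fivefold root}

We now prove Theorem~\ref{typeN}. By Theorem~\ref{main} we may assume $\dim\fk=1$. A pencil of fifth powers is at most 1-dimensional, so $T$ is the product of $t^5$ and a linear form on $E'$. If $\fk=\spn{\nu'}$, the structure belongs to $\mathbf A$ by Propositions~\ref{propA} and~\ref{propC}. So $\fk$ is spanned either by a semisimple element or by $\nu+\nu'$.

\subsection{Semisimple isotropy. The model $\mathbf G$}
Let $\fk=\spn h$ with $h=(a,b;1)$, and assume $T^x=t^5$, $T^y=0$. Then $2a=3b+1$. We write $\ff_j$ for weight spaces.

If $a+b\ne0$, the traceless elements form an ideal complementary to $\fk$. By Lemma~\ref{rigid}, its bracket is determined by its components $\Lambda^2\fg_{-1}\to\fg_{-1}$ and $\fg_{-1}\otimes S^2E\to S^2E$. These have weights $-l_j\pm c$, $-a\pm3c$ and $-b\pm3c$. If $T$ is the only nonzero component, the structure is $\mathbf N$. So a second weight must vanish on $h$. Together with $a+b=0$, this leaves nine values of $(a,b)$.

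\emph{$(-1,-1)$.} The space $J=\ff_{-2}$ is an abelian ideal, and $\ff_0=\spn h\oplus\fs$, where $\fs$ is the part acting tracelessly on $J$. The structure belongs to $\mathbf B$.

\emph{$(-4,-3)$ and $(-3,-\frac73)$.} By weights, $\spn{y_1,y_2,P,Q,R}$ is an abelian ideal. Lemma~\ref{ext} gives a further symmetry.

\emph{$(5,3)$.} The brackets are \eqref{53} with $\gamma=3\delta$. Then $\nu$ is a derivation, and so a further symmetry.

\emph{$(\frac12,0)$.} Modulo $\ff^{-1}$, the possible extra brackets are $[y_1,P]=\gamma Q$ and $[y_1,Q]=[y_2,P]=\delta R$. Applying \eqref{T} to the identity $[x_u,[y_u,z_u]]=[y_u,[x_u,z_u]]$ gives $\gamma=-2\delta$. But $T^y=0$ means $\gamma=3\delta$. So the structure is $\mathbf N$.

\emph{$(\frac15,-\frac15)$.} Scale $h$ so that $x_1,x_2,P,R,y_1,y_2$ have weights $3,2,1,-1,-2,-3$. We have $[x_2,R]=P$ and $[y_1,P]=0$. These and the defining brackets force $Q$ and $Q'$ to act as multiples $\theta h$ and $\theta'h$. The Jacobi identity gives $[y_2,P]=2\theta y_1$ and $[x_2,P]=-3\theta'x_1$. Computing $[Q,P]$ and $[Q',P]$ from these gives $\theta=2\theta$ and $\theta'=-3\theta'$. So $Q=Q'$ is central, and the structure is $\mathbf N$.

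\emph{$(2,1)$.} The weights of $y_2,y_1,x_2,R,x_1,Q,P$ are $0,1,2,2,3,3,4$. Adding a multiple of $h$ to $y_2$, we make $D=\ad y_2$ and $Y=\ad y_1$ commute. Write $DP=\alpha P$ and $Yx_2=(D-\kappa)x_1$. The characteristic polynomials of $D$ on $\ff_2$ and $\ff_3$ have the form $D^2-\alpha D+\pi$ and $(D-\alpha)(D-\beta)$. The second divides $(D-\kappa)$ times the first, and this gives $\pi=\beta(\kappa-\beta)$.

By \eqref{T}, $T^y=(\alpha+\kappa-3\beta)s^2t^3$. So $\kappa=3\beta-\alpha$ and $\pi=\beta(2\beta-\alpha)$. Define $N$ on $\ff_{>0}$ by
\[Ny_1=Nx_1=NP=0,\quad Nx_2=x_1,\quad NDx_2=2(D-\beta)x_1,\quad NDx_1=-P .\]
The two relations show that $N$ is a derivation with $[D,N]=-Y+(\alpha-\beta)N$. So we can adjoin to $\ff$ an element $n$ of weight one, with $[y_2,n]=-y_1+(\alpha-\beta)n$. It is a further symmetry.

\emph{$(1,\frac13)$.} Scale $h$ so that $y_2,y_1,R,x_2,Q,x_1,P$ have weights $-1,0,1,2,2,3,3$. We may assume that $D=\ad y_1$ and $Y=\ad y_2$ commute. Write $DR=rR$ and $Yx_1=(D-\kappa)x_2$. The vector $q=(D-r)x_2$ spans $\ker Y\cap\ff_2$, so $Dq=\beta q$ for some $\beta$.

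Put $\varrho=\ad R$ and $g=[y_2,R]=g_0h+g_1y_1$. The Jacobi identity gives
\[rg=0,\qquad\varrho q=0,\qquad Y\varrho=\ad g\ \text{ on }\ff_2,\qquad-\varrho Y=\ad g\ \text{ on }\ff_3,\]
and $\varrho x_2\ne0$ because $T^x\neq0$.

Suppose $g\ne0$, so that $r=0$. Computing $\varrho Y\varrho x_2$ in two ways gives $2g_0=-3g_0$. Then $[g,q]=0$ gives $\beta=0$. Next, $g_1Dx_1=\kappa\varrho x_2$, and applying $Y$ gives $-\kappa q=\kappa q$. So $Dx_1=0$, which is absurd.

Hence $g=0$. It follows that $\kappa=r$, and that $D$ has eigenvalues $\beta$ and $2r$ on $\ff_3$. Now $T^y=(3r-2\beta)s^3t^2$, so $\beta=\frac32r$. These are the brackets of $\mathbf N$ with $y_1$ replaced by $y_1+\frac r2(2,1;1)$. So the structure is $\mathbf N$.

\emph{$(3,\frac53)$.} After scaling, $y_2,y_1,x_2,R,x_1,Q,P$ have weights $1,3,4,5,6,7,9$. The possible extra brackets are $[y_1,y_2]=\alpha x_2$ and $[y_2,R]=\beta x_1$. The only nontrivial Jacobi identity is $\beta=-\alpha$. For $\alpha\ne0$ we obtain $\mathbf G$, which has $W=0$ by weights.

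No model of the table with $T\ne0$ has this $h$ in its isotropy. In $\mathbf A$, the plane field $E\otimes\ker T$ is integrable on $\bar M$, whereas in $\mathbf G$ it is $\spn{y_1,y_2}$, which is not. By Theorem~\ref{main}, $\mathbf G$ has exactly eight symmetries.

\subsection{Isotropy $\nu+\nu'$ does not occur}
Let $\fk=\spn n$, where $n$ acts as $\nu+\nu'$, and put $N=\ad n$. Then $N^3=0$ and $T^x=0$. Put
\[y=y_2,\quad y'=Ny,\quad y''=N^2y,\quad Z=[y',y],\quad Z'=NZ,\quad Z''=N^2Z .\]
Let $w$ lift $y_1-x_2$, so that $Nw=\lambda n$ for some $\lambda$. Adding multiples of $n$ to $y$ and $w$, we arrange that
\[M:=[y,w]=Z+\mu y+\theta w+rn .\]
The substitution $y\mapsto y+c(y'-w)$, $w\mapsto w+cy''$ adds $c\mu$ to $\theta$. So we take $\theta=0$ if $\mu\ne0$. Put
\begin{align*}
U&=[y,Z]=u_0Z+u_1Z'+u_2Z''+a_0y+a_1y'+a_2y''+a_3w+a_4n,\\
S&=[y',Z]-[y,Z']=p_0Z+p_1Z'+p_2Z''+b_0y+b_1y'+b_2y''+b_3w+b_4n .
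\end{align*}
Applying $N$, and using the Jacobi identity for $(y,y',y'')$, we find
\begin{gather*}
[y',Z]=\tfrac12(NU+S),\qquad[y,Z']=\tfrac12(NU-S),\qquad[y',Z']=\tfrac13N^2U,\\
[y'',Z]=\tfrac16N^2U+\tfrac12NS,\qquad[y,Z'']=\tfrac16N^2U-\tfrac12NS,\\
[y'',Z']=-[y',Z'']=\tfrac12N^2S,\qquad[y'',Z'']=0 .
\end{gather*}
With $m=\lambda+\mu$, the derivation $D=[\,\cdot\,,w]$ satisfies $DN=ND+\lambda N$, $Dy=M$ and
\[DZ=S+(m+\mu)Z+\theta Z'+\theta(\lambda+m)y'-ry''+\lambda\theta^2n .\]
We use four further consequences of the Jacobi identity:
\begin{align*}
&\text{(a)}\quad[y'',S]-[y',NS]+[y,N^2S]=0,\\
&\text{(b)}\quad2[y',U]=[y,NU+S],\\
&\text{(c)}\quad DU=[M,Z]+[y,DZ],\\
&\text{(d)}\quad DS=[Dy',Z]+[y',DZ]-[M,Z']-[y,DZ'].
\end{align*}
In (d) we substitute $[Z',Z]=[y'',U]-[y,[y'',Z]]$. We write $(\mathrm b|Z)$ for the $Z$-component of (b), and so on.

Up to nonzero factors, the coefficients of $t^5$ in $T^x$ and $T^y$ are $u_1+3p_2$ and $u_2$. So $u_1=-3p_2$ and $u_2\ne0$. Eliminating $a_2$ from $(\mathrm b|Z'')$ and $(\mathrm c|Z'')$ gives
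\[(2\lambda-\mu-p_0)u_2+\tfrac12(u_0+p_1+\theta)(u_1+3p_2)=0,\]
so $p_0=2\lambda-\mu$. The equations $(\mathrm d|Z)$ and $(\mathrm d|y)$ read $p_0^2+2mp_0+4b_0=0$ and $b_0(p_0+4m)=0$. Up to scaling, therefore,
\[(\lambda,\mu,p_0,b_0)\in\{(0,0,0,0),\ (1,2,0,0),\ (-1,4,-6,0),\ (-1,2,-4,-2)\}.\]
Next, $(\mathrm a|Z'')$ gives $2b_1=-p_0p_1-b_3$. With this, $(\mathrm a|y'')$, $(\mathrm b|Z)$, $(\mathrm b|y)$ and $(\mathrm c|Z)$ become
\begin{equation}\label{wt2}
\begin{aligned}
b_0p_1+(\mu+3\lambda)b_3&=0,&p_0u_0+6a_0-3b_3&=0,\\
b_0(3u_0+p_1)&=2p_0a_0+2\mu b_3,&2a_0&=2\mu u_0+3b_3 .
\end{aligned}
\end{equation}

In the first case \eqref{wt2} gives $a_0=b_1=b_3=0$, and $(\mathrm b|y')$ gives $b_4=0$. The brackets above then show that $\fr=\spn{n,w,y',Z,y'',Z',Z''}$ contains $[\ff,\ff]$, and has lower central series $\fr$, $\spn{y'',Z',Z''}$, $\spn{Z''}$, $0$. Lemma~\ref{ext2} gives a further symmetry.

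In the other three cases \eqref{wt2} gives $u_0=a_0=b_3=0$. In the last case it also gives $p_1=0$. In the second and third, $(\mathrm d|Z')$ reduces to $\mu p_1=0$. So $p_1=b_1=0$ in all three. Now $(\mathrm b|Z'')$, $(\mathrm b|y'')$ and $(\mathrm b|n)$ read
\[a_2=-p_0u_2,\qquad2a_4=(p_0^2-b_0)u_2,\qquad p_0a_4=0 .\]
Since $u_2\ne0$, only $(1,2,0,0)$ survives, and $a_2=a_4=0$. The equations
\[(\mathrm c|w),\quad(\mathrm b|y'),\quad(\mathrm c|y'),\quad(\mathrm b|Z'),\quad(\mathrm d|Z''),\quad(\mathrm c|Z')\]
give in turn $a_3=0$, $b_4=0$, $a_1=0$, $b_2=0$, $p_2=0$ and $r=0$. Thus $U=u_2Z''$, $S=0$ and $M=Z+2y$.

These are the brackets of a transitive subalgebra of the symmetry algebra of $\mathbf N$, written with $x$ and $y$ interchanged. One takes $n=\nu+\nu'$, $y=y_2$ and $w=y_1-x_2-\frac12(7,5;1)$. So again $\ff$ is not the full symmetry algebra. This completes the proof of Theorem~\ref{typeN}.

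\end{document}
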